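\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Ps}{\mathsf{P}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[$N$-body scattering with oscillating potentials]{Limiting absorption principle and asymptotic completeness for $N$-body Schr\"odinger operators with oscillating potentials}
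\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider any number of quantum particles whose pair potentials contain an oscillating term such as $w|y|^{-\beta}\sin(k|y|^\alpha)$, with $\alpha\geq1$, $\beta>0$, $\alpha+2\beta>2$ and arbitrary $w$. We prove the Mourre estimate, the limiting absorption principle and, when there is no other long-range term, asymptotic completeness. These results hold at all energies if $\alpha>1$, and below an explicit Bragg threshold if $\alpha=1$. An energy restriction is unavoidable. For $\alpha=1$, $3/4<\beta<1$ and $w$ outside a discrete set, three identical particles on the line have an additional scattering channel, and asymptotic completeness fails.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction.}

This paper is about the long time behaviour of $N$ quantum particles whose interactions decay slowly and oscillate. The model interaction is
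\begin{equation}\label{eq:W}
W_{\alpha\beta}(y)=w\bigl(1-\kappa(|y|)\bigr)|y|^{-\beta}\sin(k|y|^\alpha),
\end{equation}
where $w\in\R$, $k,\alpha,\beta>0$, and $\kappa\in C_c^\infty(\R;\R)$ equals $1$ near $0$. For two particles, Jecko and Mbarek \cite{JM} proved a limiting absorption principle (LAP) for such potentials, with scattering theory in view. We build this scattering theory for every $N$, and we show that it can break down at higher energies.

We first fix the notation. Let $N\geq2$ particles of masses $m_j>0$ move in $\R^d$, $d\geq1$. The configuration space is $X=\{x\in(\R^d)^N;\ \sum m_jx_j=0\}$, with the Euclidean norm $|x|^2=\sum2m_j|x_j|^2$. The kinetic energy is then $p^2$, where $p=-i\nabla$. For a partition $a$ of the particles into $\#a$ clusters, let $X_a$ be the subspace on which the particles of each cluster coincide, and let $X^a=X_a^\perp$. We write $x=x_a+x^a$ and $p=p_a+p^a$ accordingly, and $a\leq a'$ if $X^a\subset X^{a'}$. The finest and coarsest partitions are $a_0$ and $a_1$. The letters $b,b'$ denote pairs of particles, seen as partitions into $N-1$ clusters. Thus $X^b\simeq\R^d$. The Sobolev space of order $m$ is $\Hc^m$, with norm $\|\cdot\|_m$. Scalar products are linear on the right, and $\la x\ra=(1+|x|^2)^{1/2}$. We study
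\[H=p^2+\sum_bV_b(x^b)\quad\text{on }L^2(X)\]
under the following

\begin{assumption}\label{a:pot}
Let $\rho>0$ and $0<\gamma_0\leq\gamma_1<1$ with $\gamma_0+\gamma_1>1$. For each pair $b$, let $k_b\in\,]0;+\infty]$ and $V_b=V_b^{sr}+V_b^{lr}+W_b$, with real functions on $X^b$ such that:
\begin{enumerate}
\item multiplication by $\la y\ra^{1+\rho}V^{sr}_b$ is bounded from $\Hc^1$ to $L^2$;
\item $V_b^{lr}$ is $C^1$ and $|V_b^{lr}|+\la y\ra|\nabla V_b^{lr}|\leq C\la y\ra^{-\rho}$;
\item $|W_b|\leq C\la y\ra^{-\gamma_0}$, and $W_b=\dv Q_b$ with $|Q_b|\leq C\la y\ra^{-\gamma_1}$;
\item $|\chi(p)W_b|\leq C_\chi\la y\ra^{-1-\rho}$ for all $\chi\in C_c^\infty(\{\xi\in X^b;\ |\xi|<k_b\})$.
\end{enumerate}
\end{assumption}

Condition (4) says that only the frequencies of $W_b$ below $k_b$ have to be of short range. Coulomb potentials are allowed if $d\geq3$. The operator $H$ is self-adjoint on $\Hc^2$. We set
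\[H^a=(p^a)^2+\sum_{b\leq a}V_b\ \text{ on }L^2(X^a),\qquad H_a=H^a+p_a^2\ \text{ on }L^2(X),\qquad\Sigma_a=\inf\sigma(H^a),\]
with $H^{a_0}=0$ on $\C$. Let $\Pi^a$ be the projection onto the closed span of the eigenvectors of $H^a$. The set $\Tc$ of thresholds consists of the eigenvalues of all $H^a$, $a\neq a_1$.

If $b\not\leq a$, then $|\xi_a|=\nu_{ab}|\xi|$ for $\xi\in X^b$. Here $\nu_{ab}^2>0$ is the reduced mass of the pair $b$ divided by the reduced mass of the two clusters of $a$ that it meets. We define the \emph{Bragg threshold} by
\begin{equation}\label{eq:bragg}
E_*=\min\bigl\{\Sigma_a+\tfrac14\nu_{ab}^2k_b^2;\ a\neq a_1,\ b\not\leq a\bigr\}.
\end{equation}
By the HVZ theorem, it lies strictly above $\inf\sigma_{ess}(H)$. It is $+\infty$ if all $k_b$ are infinite. Our first main result is the LAP.

\begin{theorem}\label{th:lap}
Under Assumption~\ref{a:pot}, the set $\Ec$ of thresholds and eigenvalues of $H$ below $E_*$ is countable and closed in $]-\infty;E_*[$. In this half-line, eigenvalues, counted with multiplicity, can accumulate only at thresholds. For $s>1/2$ and any compact interval $I\subset\,]-\infty;E_*[\,\setminus\Ec$,
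\begin{equation}\label{eq:lap}
\sup_{\Re z\in I,\ \Im z\neq0}\bigl\|\la x\ra^{-s}(H-z)^{-1}\la x\ra^{-s}\bigr\|<+\infty,
\end{equation}
and this weighted resolvent has H\"older continuous boundary values on $I$, in norm. In particular, $H$ has no singular continuous spectrum below $E_*$.
\end{theorem}

The second one is asymptotic completeness, with unmodified wave operators.

\begin{theorem}\label{th:ac}
Suppose that Assumption~\ref{a:pot} holds with all $V_b^{lr}=0$. For $a\neq a_1$, the strong limits
\[\Omega_a^\pm=\lim_{t\to\pm\infty}e^{itH}e^{-itH_a}\,\Pi^a\,\un_{]-\infty;E_*[}(H_a)\]
exist. For each sign, their ranges are mutually orthogonal and
\[\bigoplus_{a\neq a_1}\Ran\Omega_a^\pm=\Ran\bigl(\un_{]-\infty;E_*[}(H)(1-\Pi^{a_1})\bigr).\]
\end{theorem}

\begin{rem}\label{r:example}
Let $\alpha\geq1$, $\beta>0$ and $\alpha+2\beta>2$. By Lemma~\ref{l:example}, both theorems allow a term \eqref{eq:W} in each pair potential, with $w$ and $k$ depending on the pair. If $\alpha>1$, then $E_*=+\infty$. If $\alpha=1$, the condition is $\beta>1/2$, and $k_b=k$. Nothing is assumed on the size of $w$ or on the spectra of the subsystems. For $N=2$ and $\alpha=1$, $E_*$ is the bound $k^2/4$ of \cite{JM}. The continuity of the boundary values is not obtained in \cite{JM}.
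\end{rem}

One may wonder whether the restriction on the energy is only technical. Our third main result shows that it is not.

\begin{theorem}\label{th:fail}
Let $3/4<\beta<1$ and $k>0$. Let $V_1:\R\to\R$ be bounded, even, and equal to $|y|^{-\beta}\sin(k|y|)$ for large $|y|$. Consider three particles of mass $1$ on the line, with all pair potentials equal to $wV_1$. For every $w$ outside a discrete subset of $\R$, there exist a nonempty open interval $I\subset\,]k^2/4;k^2/3[$ and a subspace $\Hc_B$ reducing $H$ with the following properties.
\begin{enumerate}
\item On $\Hc_B$, $H$ is unitarily equivalent to multiplication by the variable on $L^2(I)$.
\item Let $\psi\in\Hc_B$ and $a\neq a_1$. For every eigenvector $\varphi$ of $H^a$, every $f\in L^2(X_a)$ and every real measurable function $\Xi$,
\[\lim_{t\to+\infty}\bigl\la\varphi\otimes e^{-i\Xi(t,p_a)}f\,,\,e^{-itH}\psi\bigr\ra=0.\]
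\end{enumerate}
Thus asymptotic completeness fails, and no modification of the phases of the channel evolutions restores it.
\end{theorem}

In the new channel, two particles travel together at a distance of order $t^\beta$, while the third one recedes linearly in time. The pair is held together by Bragg reflection on the oscillating tail of the distant particle.

For $N=2$, potentials like \eqref{eq:W} go back to von Neumann and Wigner. Radial ones were analysed by means of ordinary differential equations \cite{BD,Wh}, and a strongly oscillating class was treated in \cite{Co}. Non-radial long-range perturbations were reached by a localised Putnam argument in \cite{GJ} for $\alpha=\beta=1$ and in \cite{JM} for $\alpha\geq1$, $\beta>1/2$. Martin \cite{Ma} covered $2\alpha+\beta>3$ with conjugate operators built on bounded vector fields in momentum space. See \cite{J} for a review. A mere square integrability condition cannot replace the structure of the oscillations when $d\geq2$ \cite{BY}.

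For $N\geq3$, the LAP is due to Mourre \cite{Mo} and to Perry, Sigal and Simon \cite{PSS}. Asymptotic completeness for general $N$ is due to Sigal and Soffer \cite{SS} in the short-range case, with later proofs by Graf \cite{Gr} and Yafaev \cite{Y1}, and to Derezi\'nski \cite{De} in the long-range case. See also \cite{ABG,HS,Sk}. The hypotheses of these works exclude \eqref{eq:W} when $\alpha\geq1$ and $\alpha+\beta\leq2$, and we know of no earlier LAP or completeness result for $N\geq3$ in this range. Additional three-body channels were found by Yafaev \cite{Y2} for non-oscillating potentials that decay more slowly than $|y|^{-1/2}$. In Theorem~\ref{th:fail}, the decay can be arbitrarily close to the Coulomb rate.

The main obstacle is that, already for $N=2$, the operator $H$ need not be of class $C^1$ with respect to the generator of dilations, even locally in energy \cite[Section 3]{JM}. We show that Mourre's method works with much less. It suffices that $H$ be H\"older continuous of order greater than $1/2$ under dilations, provided that its compression to low energies is of class $C^{1+\delta}$.

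Several questions remain. We do not treat completeness when $V_b^{lr}\neq0$. We do not know whether Theorem~\ref{th:fail} has an analogue for $\beta=1$, or for central potentials in dimension $d\geq2$.

In Section~\ref{s:osc}, we show that $W_b$ acts below $E_*$ like a short-range potential. The regularity of $H$ is derived in Section~\ref{s:regu}. Sections~\ref{s:mourre} and~\ref{s:lap} contain the proof of Theorem~\ref{th:lap}, and Section~\ref{s:ac} that of Theorem~\ref{th:ac}. Theorem~\ref{th:fail} is proved in Section~\ref{s:fail}, which relies only on the appendix.

\section{Oscillations.}\label{s:osc}

We first check that the model potential is admissible.

\begin{lemma}\label{l:example}
For $\alpha\geq1$, $\beta>0$ and $\alpha+2\beta>2$, the potential $W_{\alpha\beta}$ satisfies Assumption~\ref{a:pot} with $V^{lr}_b=0$. One can take $k_b=k$ if $\alpha=1$ and $k_b=+\infty$ if $\alpha>1$.
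\end{lemma}

\begin{proof}
If $f$ is a symbol of order $-m$ that vanishes near $0$, then
\[e^{\pm ik|y|^\alpha}f=\dv\bigl(e^{\pm ik|y|^\alpha}f_1\bigr)-e^{\pm ik|y|^\alpha}\dv f_1,\qquad f_1=(\pm ik\alpha)^{-1}|y|^{-\alpha}fy,\]
and $f_1$ has order $-m-(\alpha-1)$. Thus $W_{\alpha\beta}=\dv Q+O(\la y\ra^{-\alpha-\beta})$ with $Q=O(\la y\ra^{1-\alpha-\beta})$. This gives (1) and (3) with $\gamma_0=\min(\beta;1-\ve)$ and $\gamma_1=\min(\alpha+\beta-1;1-\ve)$, for small $\ve$. If $\alpha>1$, iteration writes $W_{\alpha\beta}$ as a sum of derivatives of functions with any prescribed polynomial decay, and (4) follows. If $\alpha=1$, then $(p^2-k^2)W_{1\beta}=O(\la y\ra^{-1-\beta})$, and (4) holds because $\chi(\xi)(\xi^2-k^2)^{-1}$ is smooth.
\end{proof}

Up to the end of Section~\ref{s:ac}, Assumption~\ref{a:pot} is in force. Decreasing $\rho$, we may suppose that $\rho\leq\gamma_0+\gamma_1-1$, so that $\rho<\gamma_0$.

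All proofs apply verbatim to a subsystem $H^a$, if one keeps only the partitions finer than $a$. Its Bragg threshold is a minimum over a subset of the numbers in \eqref{eq:bragg}, so it is at least $E_*$. They also apply to $H_a$, which satisfies Assumption~\ref{a:pot} with the same $k_b$. By the HVZ theorem, passing from $H$ to $H_a$ lowers none of the $\Sigma_{a'}$, hence does not lower $E_*$. The letters $K,K'$ stand for any of the operators $H_a$, including $H=H_{a_1}$.

Fix $E_1<E_*$, and let $\Ps_K=\un_{]-\infty;E_1]}(K)$ and $\Ps=\Ps_H$. For $a\neq a_1$, choose $0<r_a<r_a'$ such that
\[\Sigma_a+r_a^2>E_1\qquad\text{and}\qquad2r_a'<\nu_{ab}k_b\ \text{ for all }b\not\leq a.\]
Let $\chi_a=\chi_a(p_a)$ be a smooth function of $p_a$, equal to $1$ for $|p_a|\leq r_a$ and to $0$ for $|p_a|\geq r_a'$. A \emph{cut-off at scale $R\geq1$} is a smooth function $F$ on $X$ whose derivatives of each order $j\geq0$ are $O(R^{-j})$. Constants never depend on $R$.

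\begin{lemma}\label{l:momentum}
Let $c>0$, and let $F$ be a cut-off at scale $R$ on whose support $|x^b|\geq cR$ for all $b\not\leq a$. Then $(1-\chi_a)F\Ps_K$ is $O(R^{-\gamma_1})$ from $L^2$ to $\Hc^1$.
\end{lemma}

\begin{proof}
We may take $K=H$ and $R$ large. Let $L$ be the sum of the $V_b^{lr}$, $b\not\leq a$, each smoothly truncated so that it vanishes for $|x^b|\leq cR/2$ and is unchanged for $|x^b|\geq cR$. Then $L=O(R^{-\rho})$ and $\nabla L=O(R^{-1-\rho})$. Hence
\[\widehat H:=H^a+\max(p_a^2;r_a^2)+L\geq E_2>E_1,\]
with $E_2$ independent of $R$. The operator $T=(1-\chi_a)F\Ps$ satisfies $\widehat HT-TH\Ps=Y$, where
\[Y=[\chi_a,L]F\Ps+(1-\chi_a)\Bigl([p^2,F]-F\sum_{b\not\leq a}(V_b^{sr}+W_b)\Bigr)\Ps.\]
Since $\la u,FW_bv\ra=-\int Q_b\cdot\nabla(F\bar uv)$, the operator $FW_b$ is $O(R^{-\gamma_1})$ from $\Hc^1$ to $\Hc^{-1}$. The other terms of $Y$ are $O(R^{-1})$ on $L^2$. So $Y$ is $O(R^{-\gamma_1})$ from $L^2$ to $\Hc^{-1}$. Take $m$ with $H+m\geq0$ and $E_1+m>0$. As $\|(H+m)\Ps\|\leq E_1+m$, iteration gives
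\[T=\sum_{n\geq0}(\widehat H+m)^{-n-1}\,Y\,\bigl((H+m)\Ps\bigr)^n.\]
The norm of $(\widehat H+m)^{-n-1}$ from $\Hc^{-1}$ to $\Hc^1$ is at most $C(E_2+m)^{-n}$, and the result follows.
\end{proof}

We need a partition of unity. Take real smooth functions $j_0,j_1$ on $[0;+\infty[$ with $j_0^2+j_1^2=1$, $j_0=1$ on $[0;1]$ and $j_0=0$ on $[2;+\infty[$. For a set $G$ of pairs, let
\[J_G^R=\prod_{b\in G}j_0(|x^b|/R)\prod_{b\notin G}j_1(|x^b|/R).\]
Let $a(G)$ be the partition into the connected components of the graph $G$. Then $\sum_G(J^R_G)^2=1$ and, on the support of $J_G^R$,
\begin{equation}\label{eq:supp}
|x^{a(G)}|\leq CR\qquad\text{and}\qquad|x^b|\geq R\ \text{ for all }b\not\leq a(G).
\end{equation}
We also record that, for $\theta\in C_c^\infty(\R)$,
\begin{equation}\label{eq:comm}
[\theta(K),\la x/R\ra]\ \text{ is }O(R^{-1})\text{ from }L^2\text{ to }\Hc^2.
\end{equation}
This follows from the Helffer--Sj\"ostrand formula, because $[K,\la x/R\ra]=[p^2,\la x/R\ra]$ is $O(R^{-1})$ from $\Hc^1$ to $L^2$.

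The next result is an $N$-body version of the interplay between oscillations and energy localisation found in \cite{GJ,JM}.

\begin{proposition}\label{p:osc}
Let $\phi$ range over a bounded subset of $C_c^\infty(X^b\setminus\{0\})$, let $|\sigma|$ be small, and set $U(y)=\phi(y/R)(V_b^{sr}+W_b)(e^{-\sigma}y)$. Let $F$ be a cut-off at scale $R$, and let $D$ be $1$ or a component of $p$. For $\psi\in\Ran\Ps_K$ and $\psi'\in\Ran\Ps_{K'}$,
\begin{equation}\label{eq:osc}
|\la D\psi',FU(x^b)\psi\ra|\leq CR^{-1-\rho}\|\psi'\|\,\|\psi\|.
\end{equation}
Suppose further that $F$ is supported in $|x|\leq CR$, and that $\psi=\theta(K)\psi$ and $\psi'=\theta(K')\psi'$ for a fixed $\theta\in C_c^\infty(]-\infty;E_1[)$. Then, for $0\leq s\leq1$,
\begin{equation}\label{eq:osc-weight}
|\la D\psi',FU(x^b)\psi\ra|\leq CR^{2s-1-\rho}\|\la x\ra^{-s}\psi'\|\,\|\la x\ra^{-s}\psi\|.
\end{equation}
\end{proposition}

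\begin{proof}
The contribution of $V_b^{sr}$ obeys \eqref{eq:osc} by Assumption~\ref{a:pot}(1). So we omit it, and then $\|U\|_\infty=O(R^{-\gamma_0})$. Insert $\sum_GJ_G^2=1$, with $J_G=J_G^{cR}$. If $c$ is small, \eqref{eq:supp} shows that only those $G$ contribute for which $b\not\leq a$, where $a=a(G)$. Commuting $J_G$ with $D$ and using Lemma~\ref{l:momentum} on both sides, we get, for unit vectors,
\[\la D\psi',J_G^2FU\psi\ra=\la D\chi_aJ_G\psi'\,,\,U\chi_aJ_GF\psi\ra+O(R^{-\gamma_0-\gamma_1}).\]
Take $\eta\in C_c^\infty(\{|\xi|<k_b\})$ with $\eta=1$ for $|\xi|\leq2r_a'/\nu_{ab}$. For $\xi\in X^b$, multiplication by $e^{i\xi\cdot x}$ shifts $p_a$ by a vector of length $\nu_{ab}|\xi|$. Hence $\chi_a^*e^{i\xi\cdot x}\chi_a=0$ unless $\eta(\xi)=1$, and we may replace $U$ by $\eta(p)U$ on the right hand side.

The convolution kernel of $\eta(p)$ is a Schwartz function and $\phi$ vanishes near $0$. Therefore, uniformly in $y$,
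\[\eta(p)U=\phi(y/R)\,\eta(p)\bigl(W_b(e^{-\sigma}\cdot)\bigr)+O(R^{-1-\gamma_0}).\]
For small $|\sigma|$, we have $\eta(e^{-\sigma}p)=\eta(e^{-\sigma}p)\chi(p)$ with a fixed $\chi$ as in Assumption~\ref{a:pot}(4). So $\|\eta(p)U\|_\infty=O(R^{-1-\rho})$, which proves \eqref{eq:osc}.

For the second claim, let $h=\la x/R\ra$. By \eqref{eq:comm}, the vector $\psi-h\theta(K)h^{-1}\psi$ is $O(R^{-1})\|h^{-1}\psi\|$ in $\Hc^2$, and the same holds for $\psi'$. The full $U$ is $O(R^{-\gamma_0})$ from $\Hc^1$ to $L^2$, and $Fh^2$ is a cut-off at scale $R$. Thus \eqref{eq:osc} holds with $\|h^{-1}\psi'\|\,\|h^{-1}\psi\|$ on the right. Finally, $h^{-1}\leq R^s\la x\ra^{-s}$.
\end{proof}

\section{Regularity issues.}\label{s:regu}

Let $A=(x\cdot p+p\cdot x)/2$ and $U_\sigma=e^{i\sigma A}$. We set
\[H_\sigma=U_{-\sigma}HU_\sigma=e^{2\sigma}p^2+\sum_bV_b(e^{-\sigma}x^b),\qquad\sigma\in\R.\]
Take a dyadic partition of unity $1=\sum\phi_R$, $R=1,2,4,\dots$, on $X^b$, and let $V_{b,R}=\phi_RV_b$. The truncated commutator
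\[B_R=2p^2-\sum_b\sum_{R'\leq R}x^b\cdot\nabla V_{b,R'}(x^b)\]
is a bounded form on $\Hc^1$, the derivatives being taken in the sense of distributions.

\begin{proposition}\label{p:regu}
There exist $\delta>0$ and a bounded self-adjoint operator $B$ on $\Ran\Ps$ such that $\Ps B_R\Ps\to B$ in norm as $R\to\infty$ and, for small $|\sigma|$,
\begin{align}
\|H_\sigma-H\|_{\Hc^1\to\Hc^{-1}}&\leq C|\sigma|^{1/2+\delta},\label{eq:R1}\\
\|\Ps(H_\sigma-H)\Ps-\sigma B\|&\leq C|\sigma|^{1+\delta}.\label{eq:R2}
\end{align}
\end{proposition}

\begin{proof}
Only the potentials need attention. Let $f_R(\sigma)=\la\psi',V_{b,R}(e^{-\sigma}x^b)\psi\ra$. With $\Lambda n=\dv(nx^b)$, we have
\begin{equation}\label{eq:deriv}
f_R^{(j)}(\sigma)=\int V_{b,R}(e^{-\sigma}x^b)\,\Lambda^j(\overline{\psi'}\psi)\,dx\qquad\text{for }\psi,\psi'\in\Hc^j,\ j=1,2.
\end{equation}

Let $\psi,\psi'$ be unit vectors in $\Hc^1$. The contributions of $V_b^{sr}$ and $V_b^{lr}$ to $f_R'$ are $O(R^{-\rho})$, by \eqref{eq:deriv} for the former and by direct differentiation for the latter. The term $W_b$ contributes $O(R^{1-\gamma_0})$ to $f_R'$ and, being a divergence, $O(R^{-\gamma_1})$ to $f_R$. Now
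\[\sum_R\min\bigl(|\sigma|R^{1-\gamma_0};R^{-\gamma_1}\bigr)\leq C|\sigma|^{\gamma_1/(1+\gamma_1-\gamma_0)}.\]
The exponent exceeds $1/2$ because $\gamma_0+\gamma_1>1$. This proves \eqref{eq:R1}.

Next, let $\psi,\psi'$ be unit vectors in $\Ran\Ps\subset\Hc^2$. By \eqref{eq:deriv}, $f_R''=O(R^2)$. By \eqref{eq:deriv} and \eqref{eq:osc} with $F=1$, the contribution of $W_b$ to $f_R'$ is now $O(R^{-\rho})$. Thus $\sum_Rf_R'$ converges uniformly, and
\[\sum_R|f_R'(\sigma)-f_R'(0)|\leq C\sum_R\min\bigl(|\sigma|R^2;R^{-\rho}\bigr)\leq C|\sigma|^{\rho/(2+\rho)}.\]
This gives the existence of $B$ and \eqref{eq:R2}.
\end{proof}

The operator $B$ is our substitute for $[H,iA]$. It has the two usual properties.

\begin{proposition}\label{p:virial}
Let $E_0<E_1$, $\psi\in\Ran\un_{]-\infty;E_0]}(H)$ and $\psi_t=e^{-itH}\psi$. If $\psi$ is an eigenvector of $H$, then $\la\psi,B\psi\ra=0$. If $\psi$ and $\psi_t$ lie in the domain of $A$, then
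\begin{equation}\label{eq:heis}
\la\psi_t,A\psi_t\ra-\la\psi,A\psi\ra=\int_0^t\la\psi_{t'},B\psi_{t'}\ra\,dt'.
\end{equation}
\end{proposition}

\begin{proof}
Take $\theta\in C_c^\infty(]-\infty;E_1[)$ equal to $1$ on $\sigma(H)\cap\,]-\infty;E_0]$. Then
\[(1-\Ps)U_{-\sigma}\psi=(1-\Ps)\bigl(\theta(H_\sigma)-\theta(H)\bigr)U_{-\sigma}\psi.\]
By \eqref{eq:R1} and the Helffer--Sj\"ostrand formula, this vector is $O(|\sigma|^{1/2+\delta})\|\psi\|$ in $\Hc^1$. Hence \eqref{eq:R1} and \eqref{eq:R2} give
\[\la\psi,[H,U_\sigma]\psi\ra=\la U_{-\sigma}\psi,(H_\sigma-H)\psi\ra=\sigma\la\Ps U_{-\sigma}\psi,B\psi\ra+O(|\sigma|^{1+\delta})\|\psi\|^2.\]
So $\sigma^{-1}\la\psi,[H,U_\sigma]\psi\ra$ is $O(\|\psi\|^2)$ and tends to $\la\psi,B\psi\ra$ as $\sigma\to0$. For an eigenvector it vanishes. For $\psi_t$ it is the time derivative of $\la\psi_t,(i\sigma)^{-1}(U_\sigma-1)\psi_t\ra$, and \eqref{eq:heis} follows by dominated convergence.
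\end{proof}

\section{The Mourre estimate.}\label{s:mourre}

We follow the induction over subsystems of Froese and Herbst \cite{FH}, applied to the truncated commutators.

\begin{proposition}\label{p:mourre}
The assertions of Theorem~\ref{th:lap} on $\Ec$ and on the eigenvalues hold. Every $\lambda<E_1$ outside $\Ec$ is interior to a compact interval $J\subset\,]-\infty;E_1[\,\setminus\Ec$ such that, for some $c>0$,
\begin{equation}\label{eq:mourre}
\un_J(H)B\un_J(H)\geq c\,\un_J(H).
\end{equation}
\end{proposition}

\begin{proof}
Let $\ve>0$, and let $B_R^a$ be the truncated commutator of $H^a$. By Propositions~\ref{p:regu} and~\ref{p:virial}, we can fix $R$ such that
\begin{equation}\label{eq:almost-virial}
|\la\psi,B_R^a\psi\ra|\leq\ve\|\psi\|^2
\end{equation}
for all $a$ and all eigenvectors $\psi$ of $H^a$ with eigenvalue below $E_1$. Any larger $R$ would also do. Let $\ell_a(\lambda)$ be the infimum of $1$ and of the numbers $\lambda-e$, where $e\leq\lambda$ is an eigenvalue of some $H^{a'}$ with $a'\leq a$. Note that $\ell_a(\lambda-t)+t\geq\ell_a(\lambda)$ for $t\geq0$.

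\emph{Claim.} If $\lambda<E_1$, $\|\psi_n\|=1$ and $(H^a-\lambda)\psi_n\to0$, then
\[\liminf\la\psi_n,B_R^a\psi_n\ra\geq2\ell_a(\lambda)-\ve.\]
If moreover $\psi_n\to0$ weakly, $\ell_a(\lambda)$ can be replaced by $\min_{a'<a}\ell_{a'}(\lambda)$, which is at least as large.

This is trivial for $a_0$. Assume it for all $a'<a$. We first show that, for such $a'$ and any $\ve'>0$, there is $C$ such that
\begin{equation}\label{eq:fibre}
\la\phi,(B_R^{a'}+2t)\phi\ra+C\|(H^{a'}+t-\lambda)\phi\|^2\geq\bigl(2\ell_{a'}(\lambda)-\ve-\ve'\bigr)\|\phi\|^2
\end{equation}
for all $t\geq0$ and $\phi\in\Hc^2(X^{a'})$. Otherwise \eqref{eq:fibre} fails with $C=n$ for some $t_n$ and some unit vectors $\phi_n$. Let $e_n=\|(H^{a'}+t_n-\lambda)\phi_n\|$. Then $\|\phi_n\|_1^2+t_n=O(1+e_n)$, so $ne_n^2=O(1+e_n)$ and $e_n\to0$. Along a subsequence, $t_n\to t$. The Claim for $a'$ at the energy $\lambda-t$ gives a contradiction.

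Let $\psi_n\to0$ weakly. The sequence is bounded in $\Hc^2$. Take the partition of unity $J_G=J_G^{R'}$ on $X^a$, with $R'\gg R$. If $a(G)=a$, then $J_G$ has compact support and $J_G\psi_n\to0$ in $\Hc^1$. If $a'=a(G)<a$, then $B_R^a=B_R^{a'}+2p_{a'}^2$ near $\supp J_G$, and $\limsup_n\|(H^{a'}+p_{a'}^2-\lambda)J_G\psi_n\|$ tends to $0$ as $R'\to\infty$. Here $p_{a'}$ is the momentum in $X^a\cap X_{a'}$. The IMS formula reads
\[\la\psi_n,B_R^a\psi_n\ra=\sum_G\la J_G\psi_n,B_R^aJ_G\psi_n\ra+O(R'^{-2}).\]
We apply \eqref{eq:fibre} in each fibre $t=p_{a'}^2$, and then let $n\to\infty$, $R'\to\infty$ and $\ve'\to0$, in this order. This proves the Claim for weakly null sequences.

In the remaining case we may suppose that $\psi_n$ has a weak limit $\psi\neq0$. Then $H^a\psi=\lambda\psi$, so $\ell_a(\lambda)=0$. Moreover,
\[\la\psi_n,B_R^a\psi_n\ra=\la\psi,B_R^a\psi\ra+\la\psi_n-\psi,B_R^a(\psi_n-\psi)\ra+o(1).\]
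By \eqref{eq:almost-virial} and the previous case, the lower limit is at least $-\ve\|\psi\|^2-\ve(1-\|\psi\|^2)=-\ve$. The Claim is proved.

Take $a=a_1$ and let $\ve\to0$, $R\to\infty$. For weakly null unit vectors $\psi_n\in\Ran\Ps$ with $(H-\lambda)\psi_n\to0$, we obtain
\begin{equation}\label{eq:weak-mourre}
\liminf\la\psi_n,B\psi_n\ra\geq2\min\bigl(1;\operatorname{dist}(\lambda;\Tc)\bigr).
\end{equation}
By Proposition~\ref{p:virial}, eigenvalues, counted with multiplicity, can thus accumulate only in $\overline\Tc$. Since $E_1<E_*$ is arbitrary, induction over the subsystems shows that $\Tc$ and $\Ec$ are closed below $E_*$. They are countable by separability. Finally, let $\lambda\notin\Ec$. Unit vectors whose spectral supports shrink to $\lambda$ tend weakly to $0$, so \eqref{eq:weak-mourre} implies \eqref{eq:mourre} for small $J$.
\end{proof}

\section{LAP below the Bragg threshold.}\label{s:lap}

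We use Mourre's differential inequality \cite{Mo}, and we regularise by averaging over the group, as in \cite{ABG}. The new point is that the part of $H_\sigma-H$ not controlled by \eqref{eq:R2} enters only through its square. This is why the exponent in \eqref{eq:R1} is sufficient.

\begin{proof}[Proof of Theorem~\ref{th:lap}]
By compactness, we may suppose that $I$ lies in the interior of an interval $J$ as in \eqref{eq:mourre}. We may also take $s\leq1$, $\Re z\in I$ and $0<\Im z\leq1$. Choose $\omega\in C_c^\infty(]-1;1[;\C)$ with $\int\omega=1$ and $\int\sigma\omega(\sigma)\,d\sigma=-i$. For small $\ve>0$ and $|t|$, let
\[H(\ve,t)=\int\omega(\sigma)H_{t+\ve\sigma}\,d\sigma=U_{-t}H(\ve,0)U_t.\]
This is a smooth family of operators from $\Hc^1$ to $\Hc^{-1}$. Set $Y=H(\ve,0)-H$ and
\[Z=(\partial_\ve+i\partial_t)H(\ve,t)\big|_{t=0}=-\ve^{-1}\int\bigl((\sigma+i)\omega\bigr)'(\sigma)\,H_{\ve\sigma}\,d\sigma.\]
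The function $((\sigma+i)\omega)'$ has vanishing moments of order $0$ and $1$. Hence \eqref{eq:R1} and \eqref{eq:R2} give
\begin{equation}\label{eq:YZ}
\|Y\|_{\Hc^1\to\Hc^{-1}}+\ve\|Z\|_{\Hc^1\to\Hc^{-1}}\leq C\ve^{1/2+\delta},\quad\|\Ps Y\Ps+i\ve B\|+\ve\|\Ps Z\Ps\|\leq C\ve^{1+\delta}.
\end{equation}

\emph{A priori bounds.} Let $u\in\Hc^1$ and $g=(H+Y-z)u$. Write $u=u_0+u_1$ with $u_0=\un_J(H)u$. We have $u_1=(H-z)^{-1}(1-\un_J(H))(g-Yu)$. For small $\ve$, it follows that
\begin{equation}\label{eq:u1}
\|u_1\|_1\leq C\bigl(\|g\|_{-1}+\ve^{1/2+\delta}\|u_0\|\bigr).
\end{equation}
Since $-\Im\la u,Yu\ra\leq|\la u,g\ra|$, we get from \eqref{eq:mourre} and \eqref{eq:YZ} that
\[c\ve\|u_0\|^2\leq|\la u,g\ra|+C\ve^{1+\delta}\|u_0\|^2+C\ve^{1/2+\delta}\|u_1\|_1\bigl(\|u_0\|+\|u_1\|_1\bigr).\]
Inserting \eqref{eq:u1}, we obtain, for $\ve\leq\ve_0$ with $\ve_0$ independent of $z$,
\begin{equation}\label{eq:u0}
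\ve\|u_0\|^2\leq C\bigl(|\la u,g\ra|+\|g\|_{-1}^2\bigr).
\end{equation}
In particular, $\|u\|_1\leq C\ve^{-1}\|g\|_{-1}$. The same bounds hold for the adjoint operator. So $G_\ve=(H+Y-z)^{-1}$ exists from $\Hc^{-1}$ to $\Hc^1$, with norm $O(\ve^{-1})$.

\emph{The differential inequality.} Let $\|\la x\ra^sf\|=1$ and $f_\ve=\chi(\ve x)f$, where $\chi\in C_c^\infty(X)$ equals $1$ near $0$. Then $\|\partial_\ve f_\ve\|+\|Af_\ve\|_{-1}\leq C\ve^{s-1}$. Set
\[\Phi(\ve)=\la f_\ve,G_\ve f_\ve\ra,\qquad u=G_\ve f_\ve,\qquad v=G_\ve^*f_\ve,\qquad M=(1+|\Phi(\ve)|)^{1/2}.\]
By \eqref{eq:u1} and \eqref{eq:u0}, $\ve^{1/2}\|u_0\|+\|u_1\|_1\leq CM$, and likewise for $v$. With \eqref{eq:YZ}, this yields $|\la v,Zu\ra|\leq C\ve^{\delta-1}M^2$. For all small $t$, we have
\[\Phi(\ve)=\bigl\la U_{-t}f_\ve\,,\,(H(\ve,t)-z)^{-1}U_{-t}f_\ve\bigr\ra,\]
and $U_{-t}f_\ve$ is $C^1$ with values in $\Hc^{-1}$. Applying $\partial_\ve+i\partial_t$ at $t=0$, we find
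\[|\Phi'(\ve)|\leq|\la v,Zu\ra|+C\ve^{s-1}\bigl(\|u\|_1+\|v\|_1\bigr)\leq C\ve^{\delta'-1}\bigl(1+|\Phi(\ve)|\bigr),\]
where $\delta'=\min(\delta;s-1/2)>0$. By Gronwall's lemma, $\Phi$ is bounded on $]0;\ve_0]$, uniformly in $z$ and $f$. For fixed $z$, we have $\Phi(0+)=\la f,(H-z)^{-1}f\ra$, by \eqref{eq:YZ}. This proves \eqref{eq:lap}, by polarisation.

Furthermore, $|\Phi(\ve)-\Phi(0+)|\leq C\ve^{\delta'}$ and $|\partial_z\Phi(\ve)|\leq\|u\|\,\|v\|\leq C\ve^{-1}$. So the weighted resolvents at $z$ and $z'$ differ in norm by $O(\ve^{\delta'}+|z-z'|/\ve)$. Optimising in $\ve$ gives H\"older continuity up to the real axis. Together with Proposition~\ref{p:mourre}, this completes the proof.
\end{proof}

\section{Asymptotic completeness.}\label{s:ac}

In this section, all $V_b^{lr}$ vanish. We use Yafaev's method of radiation estimates \cite{Y1}, with the geometric construction of \cite{Y1,HS}. The oscillating potentials are controlled by \eqref{eq:osc-weight}. By complex conjugation, it suffices to consider $t\to+\infty$.

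For small $\ve>0$, let $\lambda=(\lambda_a)_{a\neq a_1}$ range over $\Lambda=\prod_a\,]1+\ve^{\#a};1+2\ve^{\#a}[$. For real $\omega\in C_c^\infty(\Lambda)$, set
\[h(\lambda,x)=\max_{a\neq a_1}\lambda_a|x_a|,\qquad g_\omega(x)=\int\omega(\lambda)h(\lambda,x)\,d\lambda.\]
Fix $\omega_0\geq0$ with $\int\omega_0=1$. Let $g=g_{\omega_0}$ and $g_a=g_{\omega_a}$, where $\omega_a=-\partial_{\lambda_a}(\lambda_a\omega_0)$. Let $\Gamma_b$ be the cone $|x^b|<\ve^{N/2}|x|$.

\begin{lemma}\label{l:geom}
Each $g_\omega$ is homogeneous of degree one and smooth outside $0$, and $(\nabla g_\omega)^b=0$ on $\Gamma_b$. It is convex if $\omega\geq0$. Moreover, $g\geq|x|$, $g=\sum_ag_a$, and $g_a=0$ on $\Gamma_b$ for $b\not\leq a$.
\end{lemma}

\begin{proof}
We claim that, for $x\in\Gamma_b$, the maximum is attained only at partitions $a\geq b$. Suppose that $|x|=1$ and that it is attained at $a\not\geq b$. Since $h\geq1$, we have $|x^a|^2\leq4\ve^{\#a}$. Let $a'$ be obtained from $a$ by merging the two clusters that meet $b$. Then $|x^{a'}|^2\leq C(|x^a|^2+|x^b|^2)\leq C'\ve^{\#a}$. For small $\ve$, it follows that $a'\neq a_1$ and
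\[\lambda_{a'}|x_{a'}|\geq(1+\ve^{\#a-1})(1-C'\ve^{\#a})>1+2\ve^{\#a}>\lambda_a|x_a|,\]
a contradiction. The claim shows that $(\nabla g_\omega)^b=0$ on $\Gamma_b$.

By integration by parts, $g_a(x)$ is the integral of $\omega_0(\lambda)\lambda_a|x_a|$ over those $\lambda$ for which the maximum is attained at $a$. This gives the assertions on $g_a$. Near a point $x\neq0$, the partitions with $x_a=0$ can be dropped from the maximum. For the others, the change of variables $\lambda_a\mapsto\lambda_a|x_a|$ shows that $g_\omega$ is smooth. The rest is clear.
\end{proof}

From now on, all $g_\omega$ are multiplied by a fixed smooth real function that vanishes near $0$ and equals $1$ for $|x|\geq1$. For such a function $f$, let $M_f=i[p^2,f]=\nabla f\cdot p+p\cdot\nabla f$.

\begin{proposition}\label{p:limits}
Let $I\subset\,]-\infty;E_*[\,\setminus\Ec$ be a compact interval. Suppose that either $K=K'$ and $f=g_\omega$, or $\{K;K'\}=\{H;H_a\}$ and $f=g_a$. Then $e^{itK'}M_fe^{-itK}\un_I(K)$ converges strongly as $t\to+\infty$. The limit takes its values in $\Ran\un_I(K')$.
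\end{proposition}

\begin{proof}
Let $I'$ be a slightly larger interval of the same kind, and let $E_1>\max I'$. Take $\psi\in\Ran\un_{I'}(K)$ and $\psi'\in\Ran\un_{I'}(K')$, and set $\psi_t=e^{-itK}\psi$, $\psi_t'=e^{-itK'}\psi'$. Fix $s\in\,]1/2;(1+\rho)/2[$. For $a\neq a_1$, the operator $H_a$ has no eigenvalue and its thresholds lie in $\Tc$. So Theorem~\ref{th:lap} applies to $K$ and $K'$ on $I'$. By Kato's theory of smooth operators \cite[Section XIII.7]{RS}, the bound \eqref{eq:lap} implies
\begin{equation}\label{eq:kato}
\int\|\la x\ra^{-s}\psi_t\|^2\,dt\leq C\|\psi\|^2,
\end{equation}
and the same holds for $\psi'$.

The time derivative of $\la\psi_t',M_f\psi_t\ra$ is $\mathcal C(\psi_t',\psi_t)$, where
\[\mathcal C(u',u)=i\la K'u',M_fu\ra-i\la M_fu',Ku\ra.\]
The kinetic energy contributes $4\la pu',f''pu\ra-\la u',(\Delta^2f)u\ra$. A potential $V_b$ present in both $K$ and $K'$ contributes $2\int V_b\dv\bigl(\overline{u'}u\,(\nabla f)^b\bigr)$. If $V_b$ is present in only one of them, then $f$ vanishes on $\Gamma_b$. By Lemma~\ref{l:geom}, the potentials thus contribute a finite sum of terms $\la Du',FV_bu\ra$ and $\la FV_bu',Du\ra$. Here $D$ is $1$ or a component of $p$, and $F$ is a symbol of order $0$ that vanishes on $\Gamma_b\cap\{|x|>1\}$.

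Decompose $F$ dyadically in $|x|$. On the piece where $|x|\sim R\gg1$, we have $|x^b|\sim R$, so \eqref{eq:osc-weight} applies. The bounds are summable since $2s<1+\rho$. In a fixed ball, \eqref{eq:comm} bounds the $\Hc^2$-norm of $\psi_t$ by $C\|\la x\ra^{-s}\psi_t\|$. Therefore
\begin{equation}\label{eq:C}
\bigl|\mathcal C(\psi_t',\psi_t)-4\la p\psi_t',\un_{|x|\geq1}f''p\psi_t\ra\bigr|\leq C\|\la x\ra^{-s}\psi_t'\|\,\|\la x\ra^{-s}\psi_t\|.
\end{equation}

Write $f=g_\omega$, choose $\tilde\omega\in C_c^\infty(\Lambda)$ with $\tilde\omega\geq|\omega|$, and let $\tilde f=g_{\tilde\omega}$. Then $\pm f''\leq\tilde f''$ for $|x|\geq1$. We integrate \eqref{eq:C} for $\tilde f$, with $K'=K$ and $\psi'=\psi$. By \eqref{eq:kato}, this gives the radiation estimate
\[\int\la p\psi_t,\un_{|x|\geq1}\tilde f''p\psi_t\ra\,dt\leq C\|\psi\|^2,\]
and the same holds for $\psi'$. Return to \eqref{eq:C} for $f$. By the Cauchy--Schwarz inequality, $\int_T^\infty|\mathcal C(\psi_t',\psi_t)|\,dt$ tends to $0$ as $T\to\infty$, uniformly for $\|\psi'\|\leq1$. Hence $\un_{I'}(K')e^{itK'}M_f\psi_t$ converges.

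It remains to remove the projection. The above description of $\mathcal C$ shows that $|\mathcal C(u',u)|\leq C\|u'\|_2\|\la x\ra^{-\gamma_0}u\|_1$ for all $u,u'\in\Hc^2$. As $\psi$ is absolutely continuous, $\psi_t\to0$ weakly in $\Hc^2$. By compactness,
\[\theta(K')M_f\psi_t-M_f\theta(K)\psi_t\to0\]
for $\theta(\lambda)=(\lambda\pm i)^{-1}$. Since $M_f\un_{I'}(K)$ is bounded, the Stone--Weierstrass theorem extends this to all continuous $\theta$ that vanish at infinity. For $\psi\in\Ran\un_I(K)$, choose $\theta$ equal to $1$ on $I$ and supported in $I'$. This proves the convergence. The limit intertwines $K$ and $K'$, which gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ac}]
\emph{Existence.} Let $H^a\varphi=e\varphi$ and $\phi=\varphi\otimes f$, with $\hat f\in C_c^\infty(X_a)$. Suppose that, on $\supp\hat f$, $\xi^b\neq0$ for all $b\not\leq a$, and $e+\xi^2$ lies in an interval $I$ as in Proposition~\ref{p:limits}. Such vectors span a dense subspace of the range of $\Pi^a\un_{]-\infty;E_*[}(H_a)$.

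By stationary phase, $e^{-itH_a}\phi$ and its gradient are concentrated, up to $o(1)$, where $x/t$ is close to $2\supp\hat f$. Choose $\ve$ small, depending on $f$. Near $\supp\hat f$, the maximum defining $h$ is then attained only at $a$. Indeed, $\lambda_{a'}$ stays away from and below $\lambda_a$ for $a'<a$, while $|x_{a'}|\leq(1-c)|x|$ there for $a'\not\leq a$. So $g_a=\bar\lambda|x_a|$ in this region, with a constant $\bar\lambda>0$, and
\[M_{g_a}e^{-itH_a}\phi=2\bar\lambda\,e^{-itH_a}|p_a|\phi+o(1).\]
Proposition~\ref{p:limits} shows that $\Omega_a^+$ exists on the vectors $|p_a|\phi$, hence everywhere. For different partitions $a$, the above sets of velocities are disjoint. So the ranges are orthogonal.

\emph{Asymptotic clustering.} Let $J$ be as in \eqref{eq:mourre}. By Proposition~\ref{p:limits}, $M^+=\lim e^{itH}M_ge^{-itH}$ is a bounded self-adjoint operator on $\Ran\un_J(H)$. We show that it is invertible. Let $\psi=\theta(H)\psi_0$, with $\theta\in C_c^\infty(\mathring J)$ and $\la x\ra\psi_0\in L^2$. By \eqref{eq:comm}, $\la x\ra\psi_t\in\Hc^2$. From \eqref{eq:heis} and \eqref{eq:mourre}, we get
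\[ct\|\psi\|^2-O(1)\leq\la\psi_t,A\psi_t\ra\leq C\,\||x|\psi_t\|\,\|\psi\|\leq C\bigl(\|g\psi_t\|+\|\psi\|\bigr)\|\psi\|,\]
with $C$ independent of $\psi$. The time derivative of $e^{itH}g\psi_t$ is $e^{itH}M_g\psi_t$, so $\|g\psi_t\|/t\to\|M^+\psi\|$. Thus $\|M^+\psi\|\geq cC^{-1}\|\psi\|$ on a dense set, and $M^+$ is invertible.

Any $\psi\in\Ran\un_J(H)$ can therefore be written as $M^+\psi'$. Since $g=\sum g_a$, Proposition~\ref{p:limits} gives
\[e^{-itH}\psi=\sum_{a\neq a_1}M_{g_a}e^{-itH}\psi'+o(1)=\sum_{a\neq a_1}e^{-itH_a}\phi_a+o(1),\qquad\phi_a\in\Ran\un_J(H_a).\]

\emph{Induction.} We may assume the theorem for all $H^a$ with $a\neq a_1$. As $H^a\leq H_a$, it applies to $\phi_a$, after tensoring with $L^2(X_a)$. It gives
\[e^{-itH_a}\phi_a=\sum_{a'\leq a}e^{-itH_{a'}}\Pi^{a'}\phi_{aa'}+o(1),\]
and $\phi_{aa'}\in\Ran\un_J(H_{a'})$ by the intertwining property. Hence $\psi=\sum\Omega_{a'}^+\phi_{aa'}$. Since $\Ec$ is countable, the spaces $\Ran\un_J(H)$ span the continuous subspace of $H$ below $E_*$. The reverse inclusion follows from the intertwining property.
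\end{proof}

\section{A new channel above the Bragg threshold.}\label{s:fail}

We now prove Theorem~\ref{th:fail}. The mechanism is the following. Two distant particles with relative momentum $\pm k/2$ undergo Bragg reflection, which opens a spectral gap of size $t^{-\beta}$. A collision with the remaining particle shifts the phases of the two waves by different amounts. It thus acts as a defect of the grating and traps a state in the gap. Trapping by a phase defect is familiar in optics \cite{HaS}. As in \cite{Y2}, we obtain the channel from an approximate solution whose error is integrable in time.

Let $V=wV_1$. There are orthonormal coordinates $(y,z)$ on $X$ in which the three relative positions are $z$, $r=(\sqrt3y+z)/2$ and $r'=(\sqrt3y-z)/2$. Thus
\[H=-\Delta+V(z)+V(r)+V(r'),\]
and $H$ commutes with the reflection $z\mapsto-z$. The collision is described by the next lemma, which is proved in the appendix.

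\begin{lemma}\label{l:jost}
For $0<|q|<k/2$, the equation $\partial_z^2m+2iq\partial_zm=Vm$ on $z\geq0$ has a solution $m(z,q)$, smooth in $q$, such that
\begin{equation}\label{eq:jost}
|\partial_q^j\partial_z^l(m-1)|\leq C_j\la z\ra^{1-2\beta}\qquad(j\geq0,\ l\leq1),
\end{equation}
locally uniformly in $q$. The number $\tau(q)=m(0,-q)/m(0,q)$ is well defined and has modulus $1$. Let $q_\pm=(\pm k-u)/4$. For $w$ outside a discrete set, $\tau(q_+)\neq\tau(q_-)$ for all $u$ in a nonempty open interval $\Uc\subset\,]0;k[$.
\end{lemma}

We fix such a $w$, which is nonzero, and write $\tau_\pm=\tau(q_\pm)$.

\begin{proof}[Proof of Theorem~\ref{th:fail}]
\emph{Step 1: two resonant waves.} Let $\tilde r=(y-\sqrt3z)/2$, so that $(r,\tilde r)$ are orthonormal coordinates. For large $t$, set
\[u=\frac{\sqrt3\,\tilde r}{t}=\frac{r-2z}{t},\qquad S_\pm=\frac{\tilde r^2}{4t}\pm\frac{kr}2-\frac{k^2t}4,\qquad e_\pm=t^{-1/2}e^{iS_\pm}.\]
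The functions $e_\pm$ solve the free Schr\"odinger equation, and
\[\partial_zS_\pm=q_\pm,\qquad\nabla S_\pm\cdot\nabla r'=\frac{\pm k+u}4,\qquad-\partial_tS_\pm=E(u):=\frac{k^2}4+\frac{u^2}{12}.\]
For any amplitude $v$, we have
\begin{equation}\label{eq:transport}
(i\partial_t+\Delta)(e_\pm v)=e_\pm(iT_\pm v+\Delta v),\qquad T_\pm=\partial_t+2\nabla S_\pm\cdot\nabla.
\end{equation}
Since $T_\pm u=0$, we get $T_\pm=\partial_t+2q_\pm\partial_z$ in the variables $(t,u,z)$. Also, $\|e_\pm v\|^2=(2/\sqrt3)\int|v|^2\,du\,dz$.

As $e^{\pm ikr}e_\mp=e_\pm$, the potential $V(r)$ couples the two waves. We therefore look for $v=(v_+,v_-)$ that approximately solves, in the variables $(t,u,z)$,
\begin{equation}\label{eq:dirac}
i\partial_tv=-2i\mathbf q\,\partial_zv+\frac w2(ut+2z)^{-\beta}\sigma_2v\qquad(z\neq0),
\end{equation}
and that exactly satisfies the jump condition
\begin{equation}\label{eq:jump}
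v(0+)=\boldsymbol\tau v(0-).
\end{equation}
Here $\mathbf q=\operatorname{diag}(q_+,q_-)$, $\boldsymbol\tau=\operatorname{diag}(\tau_+,\tau_-)$ and $\sigma_2=\bigl(\begin{smallmatrix}0&-i\\i&0\end{smallmatrix}\bigr)$. The variable $u\in\Uc$ is only a parameter, and $q_-<0<q_+$.

\emph{Step 2: a bound state in the gap.} Let $\zeta=zt^{-\beta}$, $\mu=wu^{-\beta}/2$ and $\Dc=-2i\mathbf q\,\partial_\zeta+\mu\sigma_2$. For $\varpi\in\C$ with $|\varpi|=1$, set
\[\omega=\sqrt{\frac{k-u}{k+u}}\;\varpi,\qquad\kappa=\frac{i\mu}k\bigl(\omega+\omega^{-1}\bigr),\qquad\lambda=\frac\mu k\sqrt{k^2-u^2}\;\Im\varpi.\]
Substitution shows that $e^{i\kappa\zeta}(1,\omega)$ solves $(\Dc-\lambda)\phi=0$, and that $\Im\kappa$ has the sign of $\mu\Re\varpi$. Replacing $\varpi$ by $-\bar\varpi$ preserves $\lambda$ and reverses this sign.

Since $\tau_+\neq\tau_-$, the equation $\varpi^2=-\tau_-/\tau_+$ has a unique root with $\mu\Re\varpi>0$. On $\zeta>0$, take the solution with parameter $\varpi$. On $\zeta<0$, take $\tau_+^{-1}$ times the solution with parameter $-\bar\varpi$. After normalisation in $L^2(\R;\C^2)$, we obtain an exponentially decaying function $\phi_0(u,\zeta)$, smooth in $u$, that satisfies \eqref{eq:jump} and $\Dc\phi_0=\lambda\phi_0$.

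We also need the first adiabatic correction. Let
\[\mathcal K=i\beta\bigl(\tfrac12+\zeta\partial_\zeta\bigr)-\frac{2\beta\mu}u\,\zeta\sigma_2,\qquad\lambda_1=\la\phi_0,\mathcal K\phi_0\ra.\]
Integration by parts shows that $\lambda_1$ is real. On each half-line, the equation
\begin{equation}\label{eq:phi1}
(\Dc-\lambda)\phi_1=(\lambda_1-\mathcal K)\phi_0
\end{equation}
has constant coefficients and distinct characteristic roots. So it has a solution, smooth in $u$, which is a polynomial times the exponential occurring in $\phi_0$. Let $j=\phi_1(0+)-\boldsymbol\tau\phi_1(0-)$. Taking the scalar product of \eqref{eq:phi1} with $\phi_0$ and integrating by parts, we get $\la\phi_0(0+),\mathbf qj\ra_{\C^2}=0$. We also have $\la\phi_0(0+),\mathbf q\phi_0(0+)\ra_{\C^2}=0$, because $q_++q_-|\omega|^2=0$. So $j$ is a multiple of $\phi_0(0+)$. Subtracting this multiple of $\phi_0$ from $\phi_1$ on $\zeta>0$, we make $\phi_1$ satisfy \eqref{eq:jump}.

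\emph{Step 3: the amplitude.} Let $f\in C_c^\infty(\Uc)$. Take $\chi\in C_c^\infty(\R)$ equal to $1$ near $0$, with support so small that $r,r'\geq ct$ wherever $f(u)\chi(z/t)\neq0$. Define
\[v=f(u)\chi(z/t)\,t^{-\beta/2}e^{-i\Theta}\bigl(\phi_0+t^{\beta-1}\phi_1\bigr)(u,\zeta),\qquad\Theta=\frac{\lambda t^{1-\beta}}{1-\beta}+\lambda_1\ln t.\]
It satisfies \eqref{eq:jump}. On its support,
\[\frac w2(ut+2z)^{-\beta}=\mu t^{-\beta}-\frac{2\beta\mu}u\,\zeta t^{-1}+O(\zeta^2t^{\beta-2}).\]
Insert $v$ in \eqref{eq:dirac}. The terms of relative order $t^{-\beta}$ cancel because $\Dc\phi_0=\lambda\phi_0$. Those of order $t^{-1}$ cancel by \eqref{eq:phi1}. Derivatives of $\chi$ contribute $O(t^{-\infty})$. So \eqref{eq:dirac} holds up to $O(t^{\beta-2})$ in $L^2(du\,dz)$.

For $z\neq0$, the derivatives of $v$ of order $l\leq2$ with respect to $(t,y,z)$ satisfy
\begin{equation}\label{eq:v}
|\partial^lv|\leq Ct^{-\beta/2-l\beta}e^{-c|\zeta|}.
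\end{equation}
Thus $\partial^lv=O(t^{-l\beta})$ in $L^2(du\,dz)$. Since $\beta>3/4$, the function $\la z\ra^{1-2\beta}$ is square integrable. Hence
\begin{equation}\label{eq:gain}
\la z\ra^{1-2\beta}\partial^lv=O(t^{-\beta/2-l\beta})\quad\text{in }L^2(du\,dz).
\end{equation}

\emph{Step 4: the approximate solution.} Let $m_\pm=m(z,q_\pm)$ for $z>0$ and $m_\pm=m(-z,-q_\pm)$ for $z<0$. By \eqref{eq:jump}, the function $\Phi_1=\sum_\pm e_\pm m_\pm v_\pm$ is continuous across $z=0$. We compute on $z\neq0$, with errors measured in $L^2$. By \eqref{eq:transport}, $(i\partial_t+\Delta-V(z))(e_\pm m_\pm v_\pm)$ is $e_\pm$ times
\[m_\pm(iT_\pm+\Delta)v_\pm+2\nabla m_\pm\cdot\nabla v_\pm+v_\pm\bigl(iT_\pm+\Delta-V(z)\bigr)m_\pm.\]
By Lemma~\ref{l:jost} and $\nabla u=O(t^{-1})$, the factor of $v_\pm$ in the last term is $O(t^{-1}\la z\ra^{1-2\beta})$. Moreover, $V(r)$ and $V(r')$ are $O(t^{-\beta})$ on the support of $v$. So \eqref{eq:jost}, \eqref{eq:v} and \eqref{eq:gain} give
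\[(i\partial_t-H)\Phi_1=\sum_\pm e_\pm\bigl(iT_\pm-V(r)-V(r')\bigr)v_\pm+O(t^{-3\beta/2}).\]
The two potentials produce the eight terms
\begin{equation}\label{eq:eight}
-\frac{nw}{2i}\,\ell^{-\beta}e^{ink\ell}e_\pm v_\pm,\qquad\ell\in\{r;r'\},\quad n\in\{1;-1\}.
\end{equation}
By Step 3, the two with $\ell=r$ and $n=\mp1$ cancel $\sum_\pm e_\pm iT_\pm v_\pm$ up to $O(t^{\beta-2})$.

The other six are not resonant. Indeed, the quantity $\Gamma=k^2+2nk\nabla S_\pm\cdot\nabla\ell$ equals $2k^2$ if $\ell=r$, and it is at least $k(k-u)/2>0$ if $\ell=r'$. For any amplitude $\tilde v$,
\[(i\partial_t+\Delta)\bigl(e^{ink\ell}e_\pm\tilde v\bigr)=e^{ink\ell}e_\pm\bigl(-\Gamma+iT_\pm+2ink\nabla\ell\cdot\nabla+\Delta\bigr)\tilde v.\]
Let $\Phi_2$ be the sum of these six terms \eqref{eq:eight}, each multiplied by $(1-\chi(z))/\Gamma$. Then $(i\partial_t-H)\Phi_2$ cancels them up to two kinds of errors. Those that contain $\chi(z)$, its derivatives or $V(z)$ are $O(t^{-3\beta/2})$, by \eqref{eq:gain}. The others are $O(t^{-2\beta})$, by \eqref{eq:v}.

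Set $\Phi=\Phi_1+\Phi_2$ and $\Psi(t,y,z)=\Phi(t,y,z)-\Phi(t,y,-z)$. This function is odd in $z$, vanishes at $z=0$, and is $\Hc^2$ on each side of this line. Hence $\Psi(t)\in\Hc^2(\R^2)$, and
\[\|(i\partial_t-H)\Psi(t)\|\leq C\bigl(t^{-3\beta/2}+t^{\beta-2}\bigr).\]
This bound is integrable at infinity. So $\Omega f=\lim_{t\to+\infty}e^{itH}\Psi(t)$ exists.

\emph{Step 5: the channel.} Up to $o(1)$ in $L^2$, $\Psi(t)$ is a sum of four waves, namely
\begin{equation}\label{eq:waves}
e_\pm f(u)\,t^{-\beta/2}e^{-i\Theta}\phi_{0,\pm}(u,\zeta)
\end{equation}
and their reflections, with a minus sign. The $z$-derivatives of the phases $S_\pm$ and of their reflections are $q_+$, $q_-$, $-q_+$ and $-q_-$. They lie in compact subsets of the disjoint intervals $]0;k/4[$, $]-k/2;-k/4[$, $]-k/4;0[$ and $]k/4;k/2[$. One integration by parts in $z$, on each half-plane, shows that the scalar products of different waves are $O(t^{-\beta})$. Thus $\|\Omega f\|^2=(4/\sqrt3)\|f\|^2$, and the linear map $\Omega$ extends to $L^2(\Uc)$.

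Replacing $t$ by $t+t_0$ multiplies \eqref{eq:waves} by $e^{-it_0E(u)}$, up to $o(1)$ in $L^2$. So $e^{-it_0H}\Omega f=\Omega(e^{-it_0E}f)$. This proves (1), with $\Hc_B=\Ran\Omega$ and $I=E(\Uc)$.

It suffices to prove (2) for $\psi=\Omega f$ with $f\in C_c^\infty(\Uc)$. For each fixed $R$, the norm of $\Psi(t)$ in the region $\min(|z|;|r|;|r'|)\leq R$ is $O(t^{-\beta/2})$. Approximating $\varphi$ by compactly supported functions, we get (2) when $a$ is a pair.

Finally, let $a=a_0$. The translation by $h\nabla r$ leaves $u$ unchanged and multiplies \eqref{eq:waves} by $e^{\pm ihk/2}$, up to $o(1)$ in $L^2$. By L\'evy's continuity theorem, the distribution of $p\cdot\nabla r$ in this wave concentrates at $\pm k/2$. The same holds for the reflected waves, with $r'$ in place of $r$. So the Fourier transform of $\Psi(t)$ concentrates in arbitrarily thin neighbourhoods of four lines. A fixed $L^2$-function has arbitrarily small norm in such neighbourhoods, and multiplication by $e^{-i\Xi(t,\xi)}$ does not change this norm. This proves (2).
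\end{proof}

\appendix
\section{Jost solutions.}

The construction below is a form of the classical averaging method; see \cite{HL}.

\begin{proof}[Proof of Lemma~\ref{l:jost}]
We allow $w\in\C$. Let $\mathcal L=\partial_z^2+2iq\partial_z-V$. For large $z$, it preserves the finite sums of terms $c(q,w)z^{-\sigma}e^{inkz}$, where $n$ is an integer and $c$ is smooth in $q$ and polynomial in $w$. We call $\sigma$ the order of such a term.

We start from the function $1$ and remove errors successively. An error of order $\sigma$ with $n\neq0$ is removed by adding a multiple of itself, since $nk(nk+2q)\neq0$. This leaves errors of order at least $\sigma+\beta$. In particular, removing $\mathcal L1=-V$ leaves errors of order at least $2\beta$. An error $cz^{-\sigma}$ with $\sigma\geq2\beta$ is removed by adding a multiple of $z^{1-\sigma}$. This creates an error of order $\sigma+1$, and errors of order $\sigma+\beta-1$ with $n=\pm1$. Removing the latter leaves errors of order at least $\sigma+2\beta-1$. Each round thus gains $2\beta-1>0$. For any $M$, we obtain a function $m_M$ such that $m_M-1$ has order at least $2\beta-1$ and $\mathcal Lm_M$ has order at least $M$.

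Let $Y$ be the Wronski matrix of the two functions $e^{\pm iqz}m_M(z,\pm q)$. It is bounded, and $\det Y\to-2iq\neq0$. Write solutions of $-\phi''+V\phi=q^2\phi$ as $(\phi,\phi')^T=Y\mathbf c$. The equation becomes $\mathbf c'=\mathbf E\mathbf c$, with $\partial_q^j\mathbf E=O(z^{j-M})$. The Volterra equation with $\mathbf c(\infty)=(1,0)^T$ is solved by iteration, and $\partial_q^j(\mathbf c-\mathbf c(\infty))=O(z^{j+1-M})$ for $j<M-1$. We extend $\phi$ to $z\geq0$ and set $m=e^{-iqz}\phi$. This is the only solution of $\mathcal Lm=0$ that tends to $1$, so it does not depend on $M$. It is entire in $w$ and satisfies \eqref{eq:jost}, locally uniformly in $(q,w)$.

For real $w$, we have $m(z,-q)=\overline{m(z,q)}$. The Wronskian of $\phi$ and $\bar\phi$ does not vanish, so $m(0,q)\neq0$ and $|\tau(q)|=1$.

For fixed $u$, the equality $\tau(q_+)=\tau(q_-)$ means that $w$ is a zero of the entire function
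\[F(w)=m(0,q_+)m(0,-q_-)-m(0,-q_+)m(0,q_-).\]
It suffices to find one $u\in\,]0;k[$ with $F'(0)\neq0$. The zeros of $F$ are then discrete, and $\Uc$ exists by continuity in $u$. At $w=0$, the function $\dot m=\partial_wm$ solves $\dot m''+2iq\dot m'=V_1$ and tends to $0$. Hence
\[\dot m(0,q)=\int_0^\infty\frac{e^{2iqz}-1}{2iq}\,V_1(z)\,dz,\qquad n(q):=\Im\dot m(0,q)=\frac{\widehat V(0)-\widehat V(2q)}{2q},\]
where $\widehat V(\xi)=\int_0^\infty\cos(\xi z)V_1(z)\,dz$ is an improper integral. Since $-q_-=k/2-q_+$, we get
\[F'(0)=2i\bigl(n(q_+)+n(k/2-q_+)\bigr).\]
The function $\widehat V$ is smooth on $]-k;k[$, by integration by parts. As $\xi\uparrow k$,
\[\widehat V(\xi)=\frac12(k-\xi)^{\beta-1}\int_0^\infty z^{-\beta}\sin z\,dz+O(1)\longrightarrow+\infty.\]
Let $u\uparrow k$, so that $q_+\downarrow0$. Then $n(q_+)$ stays bounded, while $n(k/2-q_+)\to-\infty$. So $F'(0)\neq0$ for $u$ close to $k$.
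\end{proof}

\end{document}
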